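\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\let\eps\varepsilon
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\def\Z{\mathbb Z}

\title{A sum of squares and a supercongruence of van Hamme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of van Hamme's supercongruence
(J.2), first established by Long. The truncated series is written exactly
as $\pm p$ times two factors, and one classical congruence for inverse
squares shows that each factor is $1$ modulo $p^3$. The proof also covers
powers of $p$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p>3$ is a prime and $(a)_k=a(a+1)\cdots(a+k-1)$. Entry (J.2)
in van Hamme's list of conjectures \cite{vH} is the supercongruence
\begin{equation}\label{eq:J2}
 \sum_{k=0}^{\frac{p-1}2}(6k+1)\left(\frac{(\frac12)_k}{k!}\right)^3 4^{-k}
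 \equiv(-1)^{\frac{p-1}2}p \pmod{p^4},
\end{equation}
a $p$-adic counterpart of Ramanujan's series
$$\sum_{k=0}^{\infty}(6k+1)\left(\frac{(\frac12)_k}{k!}\right)^3 4^{-k}
=\frac4\pi.$$

The conjecture was settled by Long, and it is the principal result of
\cite{Long}. Her argument deforms the parameters of the series and
compares two ${}_5F_4$ evaluations, one due to Gessel and one to Gosper.

In \cite{Guo}, Guo proved a $q$-analogue of \eqref{eq:J2}. He used a
quadratic summation of Rahman, the creative microscoping of \cite{GZ}, and
the Chinese remainder theorem for polynomials.

Another approach is the Wilf--Zeilberger (WZ) method, which Zudilin
\cite{Zudilin} applied to congruences of this kind. Using a WZ pair from
\cite{CXH}, Mao and Sun \cite{MS} determined the sum in \eqref{eq:J2}
modulo $p^5$. Their pair splits the sum into two parts, both involving the
Fermat quotient $(2^{p-1}-1)/p$ already modulo $p^3$, and a series of
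harmonic sum congruences is needed to see it cancel. Valloud's
streamlined WZ proofs \cite{Valloud} cover the entries (B.2)--(I.2), but
not (J.2).

In this note we deduce \eqref{eq:J2} from the following factorization,
valid for every positive odd integer $n=2m+1$:
\begin{equation}\label{eq:factor}
 \sum_{k=0}^{m}\frac{6k+1}{4^k}\left(\frac{(\frac12)_k}{k!}\right)^3
 =(-1)^m n\cdot\prod_{j=1}^m\left(1-\frac{n^2}{4j(n-j)}\right)
 \cdot\sum_{j=0}^m\binom{n/2}{j}^2 .
\end{equation}
Its proof is an induction based on Pascal's rule. When $n=p$, the product
and the last sum both reduce, term by term, to
$1+\frac{p^2}4\sum_{j=1}^m j^{-2}\equiv1\pmod{p^3}$. No hypergeometric
evaluation, Gamma function or Fermat quotient is involved.

The earlier result closest to \eqref{eq:factor} that we know of is
Guillera's identity \cite{Guillera}
\begin{equation}\label{eq:Guillera}
 \sum_{k=0}^\infty\frac{6(k+a)+1}{4^k}\,\frac{(a+\frac12)_k^3}{(a+1)_k^3}
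 =8a\sum_{j=0}^\infty\frac{(\frac12)_j^2}{(a+1)_j^2}\qquad(a>0).
\end{equation}
Lemma \ref{lem:squares} below is a terminating companion of
\eqref{eq:Guillera}. Up to reindexing, it comes from the same WZ relation,
summed over negative $j$. Our contribution is the observation that this
form of the partial sums makes \eqref{eq:J2} immediate.

\medskip

We prove two statements. The case $r=1$ of the first is \eqref{eq:J2}.

\begin{theorem}\label{thm:1}
For every prime $p>3$ and every integer $r\ge1$,
$$\sum_{k=0}^{\frac{p^r-1}2}(6k+1)\left(\frac{(\frac12)_k}{k!}\right)^3
4^{-k}\equiv(-1)^{\frac{p^r-1}2}p^r \pmod{p^{r+3}}.$$
\end{theorem}

\begin{theorem}\label{thm:2}
For every prime $p>3$ and every integer $r\ge1$,
$$\sum_{k=0}^{\frac{p^r-1}2}(4k+1)\left(\frac{(\frac12)_k}{k!}\right)^4
\equiv p^r \pmod{p^{r+3}}.$$
\end{theorem}

Neither statement is new. For $r>1$, Theorem \ref{thm:1} follows from
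Guo's $q$-analogue. Theorem \ref{thm:2} is a further result of
\cite{Long}, obtained there from Whipple's ${}_7F_6$ transformation. We
add it because it reduces to the same congruence for inverse squares. Our
argument for it is of WZ type, as is Guo and Wang's proof of a
$q$-analogue \cite{GW}, and we claim no priority for it. The other
congruences of \cite{Long} are not considered here.

\section{Preliminaries}

\subsection{Notation}
For rational $x$ and an integer $j\ge0$ we write
$\binom xj=x(x-1)\cdots(x-j+1)/j!$, and we set $\binom x{-1}=0$.
Congruences are taken in $\Z_p$. Put
$$c_k=\frac{(\frac12)_k}{k!}=\binom{k-\frac12}{k}=4^{-k}\binom{2k}k,$$
so that
\begin{equation}\label{eq:c}
 2k\,c_k=(2k-1)\,c_{k-1}\qquad(k\ge1).
\end{equation}

\subsection{Two binomial identities}
Together, the next two lemmas give \eqref{eq:factor}.

\begin{lemma}\label{lem:squares}
For every integer $m\ge0$,
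$$\sum_{k=0}^m(6k+1)\frac{c_k^3}{4^k}
=(2m+1)\frac{c_m}{4^m}\,T_m,\qquad\text{where}\quad
T_m=\sum_{j=0}^m\binom{m+\frac12}{j}^2.$$
\end{lemma}

\begin{proof}
Both sides are $1$ for $m=0$. Let $m\ge1$, and put $x=m+\frac12$ and
$u_j=\binom{x-1}j$. From $ju_j=(x-j)u_{j-1}$ we get
$xu_ju_{j-1}=ju_j^2+(x-j)u_{j-1}^2$. Hence, by Pascal's rule,
$$x\binom xj^2=x(u_j+u_{j-1})^2=(x+2j)u_j^2+(3x-2j)u_{j-1}^2 .$$
Sum over $0\le j\le m$. On the right, each $u_j^2$ with $0\le j<m$ gets
the coefficient $4x-2=4m$, and $u_m^2=c_m^2$ gets $3m+\frac12$. After
doubling,
$$(2m+1)T_m=8m\,T_{m-1}+(6m+1)c_m^2 .$$
Multiplying by $c_m/4^m$ and using \eqref{eq:c}, we obtain
$$(2m+1)\frac{c_m}{4^m}T_m
=(2m-1)\frac{c_{m-1}}{4^{m-1}}T_{m-1}+(6m+1)\frac{c_m^3}{4^m},$$
which is the induction step.
\end{proof}

\begin{lemma}\label{lem:product}
For every integer $m\ge0$ and $n=2m+1$,
$$\prod_{j=1}^m\left(1-\frac{n^2}{4j(n-j)}\right)=(-1)^m\frac{c_m}{4^m}.$$
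\end{lemma}

\begin{proof}
The $j$th factor equals $-(\frac n2-j)^2/(j(n-j))$, and
\[
\prod_{j=1}^m\left(\frac n2-j\right)=m!\,c_m,\qquad
\prod_{j=1}^m j(n-j)=(2m)!=4^m\,m!^2\,c_m. \qedhere
\]
\end{proof}

\subsection{A sum of inverse squares}\label{ss:eps}
For an integer $r\ge1$, let
$$n=p^r=2m+1,\qquad \eps_j=\frac n{2j}\quad(1\le j\le m).$$
Since $j<p^r$, every $\eps_j$ lies in $p\Z_p$. The following fact is
classical.

\begin{lemma}\label{lem:eps}
We have $\sum_{j=1}^m\eps_j^2\equiv0\pmod{p^3}$.
\end{lemma}

\begin{proof}
If $p^{r-1}\nmid j$, then $\eps_j^2\in p^4\Z_p$. The remaining terms add
up to $\frac{p^2}4\sum_{i=1}^{(p-1)/2}i^{-2}$. In this range of $i$, both
$i^{-2}$ and $i^2$ run once through the nonzero squares modulo $p$. As
$p>3$,
\[
\sum_{i=1}^{\frac{p-1}2}\frac1{i^2}\equiv\sum_{i=1}^{\frac{p-1}2}i^2
=\frac{p(p^2-1)}{24}\equiv0\pmod p. \qedhere
\]
\end{proof}

\section{A short proof of \eqref{eq:J2} and Theorem \ref{thm:1}}

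Take $n$, $m$ and $\eps_j$ as in \S\ref{ss:eps}. For $1\le j\le m$ we have
$\binom{n/2}j=\eps_j\prod_{i=1}^{j-1}(\eps_i-1)$ by definition, so
\begin{equation}\label{eq:term1}
 \binom{n/2}j^2=\eps_j^2\prod_{i=1}^{j-1}(1-\eps_i)^2
 \equiv\eps_j^2\pmod{p^3}.
\end{equation}
Also,
\begin{equation}\label{eq:term2}
 1-\frac{n^2}{4j(n-j)}=1+\frac{\eps_j^2}{1-2\eps_j}
 \equiv1+\eps_j^2\pmod{p^3}.
\end{equation}
Thus the product and the sum on the right of \eqref{eq:factor} are each
congruent to $1+\sum_{j=1}^m\eps_j^2$ modulo $p^3$, and hence to $1$ by
Lemma \ref{lem:eps}. Therefore the left side of \eqref{eq:factor} lies in
$(-1)^mp^r(1+p^3\Z_p)$. This proves Theorem \ref{thm:1}, and with it
\eqref{eq:J2}. \qed

\begin{rem}
By Lemma \ref{lem:product}, the congruence just obtained for the product
says that $\binom{2m}m\equiv(-1)^m16^m\pmod{p^3}$. This is Morley's
congruence \cite{Morley} for $r=1$, and Cai's extension \cite{Cai} in
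general. Both were proved along the way rather than assumed.
\end{rem}

\begin{rem}
The refinement of Mao and Sun \cite{MS} follows by keeping one more order
in \eqref{eq:term1} and \eqref{eq:term2}. For $r=1$, the left side of
\eqref{eq:factor} is congruent modulo $p^5$ to
$$(-1)^mp\left(1+\frac{p^2}2\sum_{j=1}^m\frac1{j^2}
+\frac{p^3}4\sum_{j=1}^m\frac1{j^3}
-\frac{p^3}4\sum_{1\le i<j\le m}\frac1{ij^2}\right).$$
In terms of the Bernoulli number $B_{p-3}$, these three sums are known to
be $\frac73pB_{p-3}$ modulo $p^2$, $-2B_{p-3}$ modulo $p$, and
$\frac32B_{p-3}$ modulo $p$, respectively. See \cite{Sun} for the first
two and \cite{HHT} for the third. Hence the sum in \eqref{eq:J2} is
congruent to $(-1)^m\left(p+\frac7{24}p^4B_{p-3}\right)$ modulo $p^5$.
\end{rem}

\section{Proof of Theorem \ref{thm:2}}

Here too the first step is an exact formula for the partial sums.

\begin{lemma}\label{lem:fourth}
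For every integer $m\ge0$,
$$\sum_{k=0}^m(4k+1)c_k^4
=(2m+1)^4c_m^4\sum_{j=0}^m
\frac{j!\,(m+\frac32)_j\,(-m)_j}{(\frac32)_j^3}.$$
\end{lemma}

\begin{proof}
Call the right side $R_m$, so that $R_0=1$. Fix $m\ge1$ and put
$$t_j=\frac{j!\,(m+\frac12)_j\,(-m)_j}{(\frac32)_j^3}.$$
Then $t_0=1$, $t_{m+1}=0$, and
$(2j+3)^3t_{j+1}=(2j+2)(2j+2m+1)(2j-2m)\,t_j$. Using \eqref{eq:c}, we find
\begin{align*}
R_m-R_{m-1}
&=c_m^4\sum_{j=0}^m
 \bigl((2m+1)^3(2m+1+2j)-(2m)^3(2m-2j)\bigr)t_j\\
&=(4m+1)c_m^4\sum_{j=0}^m\bigl(2j+1+4m(2m+1)(j+1)\bigr)t_j\\
&=(4m+1)c_m^4\sum_{j=0}^m\bigl((2j+1)^3t_j-(2j+3)^3t_{j+1}\bigr)\\
&=(4m+1)c_m^4. \qedhere
\end{align*}
\end{proof}

Return to the notation of \S\ref{ss:eps}. Since
$(m+\frac32)_j=j!\prod_{i=1}^j(1+\eps_i)$, Lemma \ref{lem:fourth} reads
\begin{equation}\label{eq:fourth}
 \frac1n\sum_{k=0}^m(4k+1)c_k^4
 =\sum_{j=0}^m(-1)^jc_m^4\binom mj
 \left(\frac{n\,j!}{(\frac32)_j}\right)^3\prod_{i=1}^j(1+\eps_i).
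\end{equation}
For $j<m$ we have
$$\frac{n\,j!}{(\frac32)_j}=n\int_0^1(1-y^2)^j\,dy
=\sum_{i=0}^j(-1)^i\binom ji\frac n{2i+1}\in p\Z_p,$$
because $2i+1<p^r$. So only the term $j=m$ of \eqref{eq:fourth} survives
modulo $p^3$. As $(\frac32)_m=n\,m!\,c_m$ and
$(-1)^mc_m=\prod_{i=1}^m(1-\eps_i)$, this term equals
$$\prod_{i=1}^m(1-\eps_i^2)\equiv1-\sum_{i=1}^m\eps_i^2\equiv1\pmod{p^3},$$
by Lemma \ref{lem:eps}. Theorem \ref{thm:2} follows. \qed

\end{document}
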